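\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noadjust]{cite}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\ff}{\mathbb{F}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\RS}{RS}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}
\title{Repairing Reed-Solomon codes by interpolation: A short proof of optimal repair for any number of erasures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The cut-set bound limits how little data can be downloaded when $h$ failed nodes of an MDS code are rebuilt from $d$ helper nodes. Ye and Barg (2017) constructed Reed-Solomon codes that attain this bound for all $h$ and $d$ at once.

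We give a short proof of their theorem, for the same codes and the same node size. Each failed node is assigned one rational function, whose values the helpers can compute from their own contents. The function is found by interpolation, and the erased symbols are read off from its residues and values. The proof uses no dual codes, traces or repair subspaces. It also removes the congruence condition from the construction and applies to cooperative repair.
\end{abstract}

\section{Introduction}

\subsection{MDS codes and optimal repair bandwidth}
A distributed storage system keeps the coordinates of a codeword on separate nodes. When some nodes fail, their contents have to be rebuilt from data sent by the others, and one wants to send as little as possible.

Write $[n]=\{1,\dots,n\}$, and let $1\le k<n$ and $r=n-k$. An $(n,k,l)$ \emph{MDS array code} over $\ff_q$ is a set $\cC\subseteq(\ff_q^l)^n$ that projects bijectively onto any $k$ of its $n$ coordinates, or \emph{nodes}. The number $l$ is called the \emph{sub-packetization}.

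\begin{definition}[Repair bandwidth]
Let $\cF,\cR\subseteq[n]$ be disjoint sets of $h\ge1$ failed nodes and $d\ge k$ helper nodes. In a \emph{repair scheme}, helper $j\in\cR$ sends $b_j$ symbols of $\ff_q$ computed from $c_j$, and these messages determine $(c_i)_{i\in\cF}$ for every $c\in\cC$. Let $N(\cC,\cF,\cR)$ be the least value of $\sum_{j\in\cR}b_j$ over all such schemes.
\end{definition}

\begin{theorem}[Cut-set bound \cite{Dimakis10,Cadambe13}]\label{thm:cs}
Every $(n,k,l)$ MDS array code satisfies
\begin{equation}\label{eq:cs}
N(\cC,\cF,\cR)\ge\min\Big\{\frac{hdl}{d+h-k},\ kl\Big\}.
\end{equation}
\end{theorem}

\begin{definition}
The code has the \emph{$(h,d)$-optimal repair} property if \eqref{eq:cs} is an equality whenever $|\cF|=h$ and $|\cR|=d$. The property is \emph{universal} if it holds for all $1\le h\le r$ and $k\le d\le n-h$.
\end{definition}

Bandwidth $kl$ is always available, by downloading $k$ whole nodes. So to prove optimality it is enough to give a scheme in which each helper sends $hl/(d+h-k)$ symbols. The bound is often quoted without the term $kl$, as in \cite{YB17RS}. Since $hd-k(d+h-k)=(h-k)(d-k)$, that term is needed exactly when $h>k$ and $d>k$. Like \cite{YB17RS}, we give a scheme with $hl/(d+h-k)$ symbols per helper for all $h$ and $d$, that range included.

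\subsection{Repair of Reed-Solomon codes}
A Reed-Solomon (RS) code over $\ff_{q^l}$ is an $(n,k,l)$ MDS array code over $\ff_q$. Repair from this point of view was studied by Shanmugam et al.\ \cite{Shanmugam14} and by Guruswami and Wootters \cite{GW17}, who described linear repair schemes in terms of dual codewords and traces. Tamo, Ye and Barg \cite{TYB17} attained the cut-set bound for one erasure, using evaluation points of distinct prime degrees. Ye and Barg \cite[Theorem~3]{YB17RS} then obtained RS codes with the universal optimal repair property and
\[
l=r!\prod_{i=1}^n p_i,
\]
where $p_1,\dots,p_n$ are the first $n$ primes congruent to $1$ modulo $r!$.

Their proof, which also appears in \cite{TYB19}, is the only one of this theorem known to us. It constructs a repair subspace for each failed node and shows by induction that suitable multiples of this subspace span the symbol field. The nodes are then repaired in succession, with traces to a chain of subfields. A second induction computes how much the subspaces overlap.

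The case of one erasure has since been revisited. Qiu et al.\ \cite{Qiu26} removed the congruence condition, and Li \cite{Li26} gave a short existence proof by quoting a theorem of Aggarwal and Ram on splitting subspaces. Li \cite{Li26} and Fang et al.\ \cite{Fang26} also found the least possible $l$ for a wide range of parameters. These results do not involve the overlaps that arise with several erasures.

Here we prove the theorem of Ye and Barg by a direct argument in which neither the subspaces nor their overlaps appear. The repair scheme uses only the Frobenius automorphism and the fact that $d$ values determine a polynomial of degree less than $d$.

The codes are those of \cite{YB17RS}, and the pattern of the repair scheme is borrowed from work on array codes. Adding up RS codewords whose evaluation points differ only at the failed node is an idea of Ye and Barg \cite{YB17array}. Ye \cite{Ye20} applied it to $d+h-k$ copies of an array code, with $d-k$ copies shared by all the failed nodes, one copy assigned to each of them, and a final subtraction step. Zhang \cite{Zhang24} extended Ye's scheme to array codes with universal optimal repair. In these codes the evaluation points vary from row to row by design, whereas an RS code has a single set of points. Our contribution is to observe that field automorphisms supply the missing variation: one can move the evaluation point of a failed node to a conjugate while fixing all the other points. This allows Ye's scheme to be carried out inside an RS code.

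\subsection{Organization of the paper}
Section~\ref{sec:two} describes the codes and illustrates the method on two erasures. Section~\ref{sec:main} proves the theorem and notes some consequences. For completeness, the Appendix gives the counting argument for Theorem~\ref{thm:cs}.

\section{The codes and the repair of two erasures}\label{sec:two}

\subsection{Some definitions}
\begin{definition}
For a set $\Omega=\{\alpha_1,\dots,\alpha_n\}$ of $n$ elements of a finite field $\kk$, put
\[
\RS_{\kk}(n,k,\Omega)=\{(f(\alpha_1),\dots,f(\alpha_n)): f\in\kk[x],\ \deg f<k\}.
\]
\end{definition}

If $\tau$ is a field automorphism and $f$ is a polynomial, then $\tau f$ denotes the result of applying $\tau$ to the coefficients of $f$. It has the same degree as $f$, and
\begin{equation}\label{eq:tau}
(\tau f)(\tau(a))=\tau(f(a)).
\end{equation}
If a rational function $R$ has at most a simple pole at $a$, its \emph{residue} at $a$ is the value of $(x-a)R(x)$ at $x=a$.

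\subsection{Code construction}\label{sec:code}
Let $p_1,\dots,p_n>1$ be pairwise coprime integers, for instance distinct primes, and let $P=\prod_{i=1}^n p_i$. Choose $\alpha_i$ of degree $p_i$ over $\ff_q$. The field
\[
\ff=\ff_q(\alpha_1,\dots,\alpha_n)
\]
has degree $P$ over $\ff_q$. Let $\kk$ be an extension of $\ff$ of some degree $s$, and put
\[
\cC=\RS_{\kk}(n,k,\{\alpha_1,\dots,\alpha_n\}),\qquad l=[\kk:\ff_q]=sP.
\]
We need two properties of this code.

\smallskip
\emph{(A) A codeword consists of $s$ RS codewords over $\ff$.}
Fix a basis $e_1,\dots,e_s$ of $\kk$ over $\ff$. A polynomial $f\in\kk[x]$ of degree less than $k$ can be written as $\sum_t e_tf_t$, with $f_t\in\ff[x]$ of degree less than $k$. Since $\alpha_j\in\ff$, the coordinates of $f(\alpha_j)$ in this basis are $f_1(\alpha_j),\dots,f_s(\alpha_j)$. We regard these values as the contents of node $j$.

\smallskip
\emph{(B) For each $i$ there is an automorphism $\sigma_i$ of $\ff$ over $\ff_q$ that fixes every $\alpha_j$ with $j\ne i$, and such that the points $\sigma_i^u(\alpha_i)$, $0\le u<p_i$, differ from one another and from those $\alpha_j$.}
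Take
\[
\sigma_i(a)=a^{q^{P/p_i}}.
\]
We have $\alpha_j^{q^t}=\alpha_j$ if and only if $p_j\mid t$. So $\sigma_i$ fixes $\alpha_j$ for $j\neq i$, and $\sigma_i^u$ fixes $\alpha_i$ only when $p_i\mid u$. Finally, $\sigma_i^u(\alpha_i)\ne\alpha_j$ for $j\ne i$ because the two elements have different degrees.

\subsection{An example with two erasures}
This example is not needed for the proof, but it shows the whole idea. Let $s=3$, and suppose that nodes $1$ and $2$ are to be repaired from $d=k+1$ helpers. By (A), node $j$ stores three values $f(\alpha_j),g_1(\alpha_j),g_2(\alpha_j)\in\ff$. Each helper is allowed to send two symbols of $\ff$. Put
\[
R_i(x)=\frac{g_i(x)}{x-\alpha_i}+\frac{(\sigma_if)(x)}{x-\sigma_i(\alpha_i)},\qquad i=1,2.
\]
For $j\ne i$ we have $(\sigma_if)(\alpha_j)=\sigma_i(f(\alpha_j))$, so helper $j$ can send $R_1(\alpha_j)$ and $R_2(\alpha_j)$. Over the common denominator, $R_i$ has a numerator of degree at most $k$, and $k+1$ values determine it. Its two residues give $g_i(\alpha_i)$ and $f(\alpha_i)$. The remaining symbols $g_1(\alpha_2)$ and $g_2(\alpha_1)$ are then found from the values $R_1(\alpha_2)$ and $R_2(\alpha_1)$.

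\section{Achieving the cut-set bound for any number of erasures}\label{sec:main}

Part $(b)$ of the following statement is the main theorem of \cite{YB17RS}.

\begin{theorem}\label{thm:main}
Let $\cC$ be the code of Section~\ref{sec:code}.
\begin{enumerate}
\item[$(a)$] Let $1\le h\le r$ and $k\le d\le n-h$. Suppose that $d+h-k$ divides $s$ and that $p_i>d-k$ for all $i$. Then any set $\cF$ of $h$ nodes can be repaired from any set $\cR$ of $d$ other nodes, with each helper sending $hl/(d+h-k)$ symbols of $\ff_q$. The scheme is linear over $\ff_q(\alpha_j:j\notin\cF)$.
\item[$(b)$] Let $s=r!$, and let $p_i$ be the $i$th smallest prime congruent to $1$ modulo $r!$. Then the conclusion of $(a)$ holds for all $1\le h\le r$ and $k\le d\le n-h$, so $\cC$ has the universal optimal repair property. Its sub-packetization is $l=r!\prod_{i=1}^np_i$, which is $e^{(1+o(1))n\log n}$ for fixed $r$ and $n\to\infty$.
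\end{enumerate}
\end{theorem}

\begin{IEEEproof}
$(a)$ Put $m=d-k$. Divide the $s$ polynomials given by (A) into groups of size $m+h$. In each group, call $m$ of the polynomials $f_1,\dots,f_m$ and call the other $h$ polynomials $g_i$, $i\in\cF$. The groups are repaired separately, using the following lemma.

\begin{lemma}\label{lem:group}
The values of $f_1,\dots,f_m$ and $g_i$, $i\in\cF$, at all the failed nodes can be recovered by downloading $h$ symbols of $\ff$ from each helper. The only operations used are $\ff$-linear maps and powers of $\sigma_i$, $i\in\cF$.
\end{lemma}

There are $s/(m+h)$ groups, and a symbol of $\ff$ consists of $P$ symbols of $\ff_q$. Hence each helper sends $hsP/(m+h)=hl/(d+h-k)$ symbols of $\ff_q$. The scheme is linear over $\ff_q(\alpha_j:j\notin\cF)$ because every $\sigma_i$ with $i\in\cF$ fixes that field pointwise.

$(b)$ We have $1\le d+h-k\le r$, so $d+h-k$ divides $r!$. Also $p_i>r!>d-k$. Thus $(a)$ applies, and Theorem~\ref{thm:cs} gives optimality. For fixed $r$, the prime number theorem in arithmetic progressions \cite{IK04} gives $p_n\sim\varphi(r!)\,n\log n$, where $\varphi$ is Euler's function. Since $n!\le P\le p_n^n$, it follows that $\log l=(1+o(1))n\log n$.
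\end{IEEEproof}

\medskip
\begin{IEEEproof}[Proof of Lemma~\ref{lem:group}]
For each $i\in\cF$ define the rational function
\begin{equation}\label{eq:R}
R_i(x)=\frac{g_i(x)}{x-\alpha_i}+\sum_{u=1}^{m}\frac{(\sigma_i^uf_u)(x)}{x-\sigma_i^u(\alpha_i)}\ \in\ \ff(x).
\end{equation}
Since $m<p_i$, property (B) shows that the $m+1$ denominators have distinct roots, and that none of these roots is an $\alpha_j$ with $j\neq i$. As $\sigma_i$ fixes each such $\alpha_j$, identity \eqref{eq:tau} gives
\begin{equation}\label{eq:value}
R_i(\alpha_j)=\frac{g_i(\alpha_j)}{\alpha_j-\alpha_i}+\sum_{u=1}^{m}\frac{\sigma_i^u\big(f_u(\alpha_j)\big)}{\alpha_j-\sigma_i^u(\alpha_i)}
\qquad\text{for all } j\in[n]\setminus\{i\}.
\end{equation}
The right-hand side can be computed from the contents of node $j$. Each helper $j\in\cR$ sends the $h$ values $R_i(\alpha_j)$, $i\in\cF$. Recovery takes three steps.

\begin{enumerate}
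\item[$(i)$] \emph{Interpolate.} The product $R_i(x)\prod_{u=0}^m(x-\sigma_i^u(\alpha_i))$ is a polynomial of degree less than $k+m=d$. We know its values at the $d$ points $\alpha_j$, $j\in\cR$. This determines $R_i$ for every $i\in\cF$.

\item[$(ii)$] \emph{Take residues.} The residue of $R_i$ at $\alpha_i$ is $g_i(\alpha_i)$. For $1\le u\le m$, its residue at $\sigma_i^u(\alpha_i)$ is $\sigma_i^u(f_u(\alpha_i))$ by \eqref{eq:tau}, and applying $\sigma_i^{-u}$ gives $f_u(\alpha_i)$. Having done this for every $i\in\cF$, we know the values of $f_1,\dots,f_m$ at all the failed nodes.

\item[$(iii)$] \emph{Subtract.} It remains to find $g_i(\alpha_j)$ for distinct $i,j\in\cF$. In \eqref{eq:value}, the left-hand side is known from $(i)$, and the sum over $u$ is known from $(ii)$. Their difference, multiplied by $\alpha_j-\alpha_i$, is $g_i(\alpha_j)$.
\end{enumerate}
Apart from the powers of the $\sigma_i$, all these operations are $\ff$-linear.
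\end{IEEEproof}

\medskip
The proof is now complete. We close with two consequences.

\begin{remark}[Cooperative repair]
The scheme does not need a central repair unit. The replacement for node $i$ can download $R_i(\alpha_j)$, $j\in\cR$, and perform steps $(i)$ and $(ii)$ for $R_i$ alone. It then sends $R_i(\alpha_j)$ to each other replacement node $j$, which performs step $(iii)$ using its own values $f_u(\alpha_j)$. The traffic is $h(d+h-1)$ symbols of $\ff$ per group, or
\[
\frac{h(d+h-1)l}{d+h-k}
\]
symbols of $\ff_q$ in all. This is the cut-set bound for cooperative repair \cite{ShumHu13,YB19coop}. So the RS codes of Ye and Barg attain that bound too, for all $h$ and $d$ at once.
\end{remark}

\begin{remark}[Smallest sub-packetization]
Let $r\ge2$, and let $G_r(n)$ be the least product of $n$ pairwise coprime integers that are all at least $r$. Theorem~\ref{thm:main}$(a)$ gives the universal optimal repair property with
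\begin{equation}\label{eq:best}
l=\lcm(1,2,\dots,r)\,G_r(n).
\end{equation}
For $k\ge3$, no RS code has this property with $\ff_q$-linear repair and a smaller $l$. This follows from a result of Fang et al.\ \cite[Theorem~3]{Fang26}, which we use only here. Let $D(\Omega)$ be the degree over $\ff_q$ of the field generated by the cross-ratios of all quadruples of distinct points of $\Omega$. Their result states that if $k\ge3$, $t\ge2$, and $\RS_{\ff_{q^l}}(k+t,k,\Omega)$ has $(1,k+t-1)$-optimal $\ff_q$-linear repair, then $tD(\Omega)$ divides $l$ and $D(\Omega)\ge G_t(k+t)$.

Now take an RS code with evaluation set $\Omega$ and universal optimal linear repair, and let $2\le t\le r$. The result applies to its restriction to any $k+t$ points. Any four points lie in such a subset, so all cross-ratios of $\Omega$ lie in $\ff_{q^{l/t}}$. Hence $l/D(\Omega)$ is divisible by every $t\le r$. The case $t=r$ also gives $D(\Omega)\ge G_r(n)$, so $l$ is at least the value in \eqref{eq:best}.
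\end{remark}

\appendix[Proof of Theorem~\ref{thm:cs}]
Consider a repair scheme in which helper $j$ sends $b_j$ symbols. If $h\ge k$, the failed nodes determine the codeword. The messages must then distinguish all $q^{kl}$ codewords, so $\sum_{j\in\cR}b_j\ge kl$.

Suppose that $h<k$, and let $A\subseteq\cR$ have size $d+h-k$. The set $\cF\cup(\cR\setminus A)$ has size $k$. So each of the $q^{hl}$ possible contents of the failed nodes occurs in a codeword that vanishes on $\cR\setminus A$. Only the messages from $A$ can distinguish these codewords, and therefore $\sum_{j\in A}b_j\ge hl$. Averaging over all choices of $A$ gives
\[
\frac{d+h-k}{d}\sum_{j\in\cR}b_j\ge hl,
\]
which proves \eqref{eq:cs}. \hfill$\blacksquare$

\begin{thebibliography}{99}

\bibitem{Dimakis10}
A.~G. Dimakis, P.~B. Godfrey, Y.~Wu, M.~J. Wainwright, and K.~Ramchandran, ``Network coding for distributed storage systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~9, pp.~4539--4551, 2010.

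\bibitem{Cadambe13}
V.~R. Cadambe, S.~A. Jafar, H.~Maleki, K.~Ramchandran, and C.~Suh, ``Asymptotic interference alignment for optimal repair of MDS codes in distributed storage,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~5, pp.~2974--2987, 2013.

\bibitem{YB17RS}
M.~Ye and A.~Barg, ``Repairing Reed-Solomon codes: Universally achieving the cut-set bound for any number of erasures,'' arXiv:1710.07216, 2017.

\bibitem{Shanmugam14}
K.~Shanmugam, D.~S. Papailiopoulos, A.~G. Dimakis, and G.~Caire, ``A repair framework for scalar MDS codes,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~32, no.~5, pp.~998--1007, 2014.

\bibitem{GW17}
V.~Guruswami and M.~Wootters, ``Repairing Reed-Solomon codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~9, pp.~5684--5698, 2017.

\bibitem{TYB17}
I.~Tamo, M.~Ye, and A.~Barg, ``Optimal repair of Reed-Solomon codes: Achieving the cut-set bound,'' in \emph{Proc. 58th IEEE FOCS}, 2017; arXiv:1706.00112.

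\bibitem{TYB19}
I.~Tamo, M.~Ye, and A.~Barg, ``The repair problem for Reed-Solomon codes: Optimal repair of single and multiple erasures with almost optimal node size,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~5, pp.~2673--2695, 2019.

\bibitem{Qiu26}
J.~Qiu, W.~Fang, S.-T. Xia, and F.-W. Fu, ``Reed-Solomon codes with optimal repair bandwidth: A basis-transformation approach,'' arXiv:2601.10685, 2026.

\bibitem{Li26}
Y.~Li, ``Minimum extension degrees for Reed-Solomon codes: Exact values and a quadratic transition,'' arXiv:2610.34377, 2026.

\bibitem{Fang26}
W.~Fang, J.~Qiu, S.-T. Xia, and F.-W. Fu, ``The minimum subpacketization of Reed-Solomon codes with linear repair achieving the cut-set bound,'' arXiv:2610.37522, 2026.

\bibitem{YB17array}
M.~Ye and A.~Barg, ``Explicit constructions of high-rate MDS array codes with optimal repair bandwidth,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~4, pp.~2001--2014, 2017.

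\bibitem{Ye20}
M.~Ye, ``New constructions of cooperative MSR codes: Reducing node size to $\exp(O(n))$,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, 2020; arXiv:1911.12525.

\bibitem{Zhang24}
Y.~Zhang, ``New centralized MSR codes with small sub-packetization,'' arXiv:2401.16866, 2024.

\bibitem{IK04}
H.~Iwaniec and E.~Kowalski, \emph{Analytic Number Theory}. Providence, RI: American Mathematical Society, 2004.

\bibitem{ShumHu13}
K.~W. Shum and Y.~Hu, ``Cooperative regenerating codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~11, pp.~7229--7258, 2013.

\bibitem{YB19coop}
M.~Ye and A.~Barg, ``Cooperative repair: Constructions of optimal MDS codes for all admissible parameters,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, 2019.

\end{thebibliography}

\end{document}
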